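\documentclass[a4paper,10pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[inline]{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}

\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Coll}{\mathsf{Coll}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\OG}{\mathsf O_G}
\newcommand{\T}{\mathsf T}
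\newcommand{\SG}{\mathcal S_G}
\newcommand{\FG}{\underline{\mathsf F}^G_*}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbf L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Genuine and global operadic nerves, and their uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Bonventre's genuine operadic nerve from finite groups to all Hausdorff topological groups, and to topological monoids with a suitable family of subgroups, and prove that it is an equivalence of homotopy theories. We also identify operads in orthogonal spaces with single-colored global $\infty$-operads. Finally, we determine all equivalences between $\infty$-categories of equivariant $\infty$-operads: they correspond to the equivalences between $\infty$-categories of equivariant spaces which respect finite covers. In particular, the nerve is the only equivalence with the correct effect on colors.
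\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A homotopy coherent algebraic structure can be described by a topological operad, in which composition is strictly associative, or by an $\infty$-operad in the sense of Lurie \cite{Lur17}. The operadic nerve passes from the first description to the second, by way of the category of operators of May--Thomason \cite{MT78}. The two homotopy theories agree, by work of Cisinski--Moerdijk \cite{CM13}, Barwick \cite{Bar18}, Chu--Haugseng--Heuts \cite{CHH18} and Hinich--Moerdijk \cite{HM24}. Ara--Groth--Guti\'errez \cite{AGG15} showed that they agree in only one way.

In the presence of a finite group $G$, operads also encode norms, indexed by finite $H$-sets for the subgroups $H\le G$ \cite{BH15}. Bonventre \cite[Thm.~I]{Bon19} constructed a \emph{genuine operadic nerve} $N^\otimes$ which retains this information. It sends genuine equivariant operads, and in particular operads with a $G$-action, to the $G$-$\infty$-operads later developed by Nardin--Shah \cite{NS22}. His theorem is $1$-categorical, and he expected $N^\otimes$ to be an equivalence of homotopy theories. The closest result we know in the literature is due to Stewart \cite{Ste25}: for one color, $N^\otimes$ induces a conservative functor of $\infty$-categories, which is an equivalence on discrete operads. On the strict side, Bonventre--Pereira compared $G$-operads with genuine equivariant operads \cite{BP21} and with equivariant dendroidal sets \cite{BP22}. All of these results concern finite groups.

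Norms along inclusions of finite index are also of interest for compact Lie groups \cite{HJS26} and in global homotopy theory \cite{Sch18,Bar23}. In this paper we ask for which $G$ the nerve exists and is an equivalence, and how many such equivalences there are.

The first question needs no finiteness, compactness or smoothness assumption. We work with an \emph{orbit datum} $(G,\mathcal F)$, a topological monoid with a family of subgroups (Definition~\ref{DATUM}). Any Hausdorff topological group with its closed subgroups is an example. So is the monoid $\cL$ of linear isometric self-embeddings of $\R^\infty$, which models global homotopy theory. Our $G$-operads have a $G$-space of colors, and $\Op^G_f$ denotes the category of locally fibrant ones (Definition~\ref{FIB}). Local fibrancy is automatic when the colors are discrete.

Write $\SG$ for the $\infty$-category of $G$-spaces with isotropy in $\mathcal F$, and $\Op_{\infty,G}$ for that of $G$-$\infty$-operads. The $G$-space of colors is a functor $\col\colon\Op_{\infty,G}\to\SG$, with a fully faithful left adjoint $\iota$. A \emph{single-colored} $G$-$\infty$-operad is an $X$ equipped with a map $*\to\col X$ which is surjective on $\pi_0$ at every orbit. We prove the following in Section~\ref{PROOFI}.

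\begin{mainthm}\label{THMI}
For every orbit datum, the genuine operadic nerve extends to a functor $N^\otimes\colon\Op^G_f\to\Op_{\infty,G}$ with the following properties.
\begin{enumerate}
\item It induces an equivalence of $\infty$-categories
\[ \Op^G_f[\text{Dwyer--Kan equivalences}^{-1}]\xrightarrow{\ \simeq\ }\Op_{\infty,G}. \]
The same holds if the colors are required to be a disjoint union of orbits.
\item It identifies the localization of single-colored operads in $G$-spaces at the graph equivalences with the $\infty$-category of single-colored $G$-$\infty$-operads.
\end{enumerate}
\end{mainthm}

We call $\cL$-$\infty$-operads \emph{global $\infty$-operads}. The strict global operads in use are those of Barrero \cite{Bar23}, namely operads for the box product of orthogonal spaces. That product is not cartesian, so Theorem~\ref{THMI} does not apply to them. In Section~\ref{GLOBAL} we construct a nerve for these as well.

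\begin{mainthm}\label{THMII}
The localization of the category of operads in orthogonal spaces at the global graph equivalences is equivalent to the $\infty$-category of single-colored global $\infty$-operads.
\end{mainthm}

The second question is answered in Section~\ref{UNIQUE}. Call a map in $\SG$ a \emph{cover} if its base change to each orbit is a finite equivariant covering, and write $\Eq$ for the space of equivalences between two $\infty$-categories.

\begin{mainthm}\label{THMIII}
For any two orbit data, every equivalence $\Op_{\infty,G}\simeq\Op_{\infty,G'}$ restricts along $\iota$ to an equivalence $\SG\simeq\mathcal S_{G'}$. The resulting map
\[ \Eq(\Op_{\infty,G},\Op_{\infty,G'})\longrightarrow\Eq(\SG,\mathcal S_{G'}) \]
is an equivalence onto the components of those functors which preserve and reflect covers.
\end{mainthm}

\begin{maincor}\label{CORIV}
The space of functors $N'\colon\Op^G_f\to\Op_{\infty,G}$ which are localizations at the Dwyer--Kan equivalences, equipped with an equivalence $\col N'\simeq\col N^\otimes$, is contractible. Moreover:
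\begin{enumerate}
\item For discrete groups, $\Eq(\Op_{\infty,G},\Op_{\infty,G'})\simeq\Eq(BG,BG')$. Thus $\Op_{\infty,G}$ determines $G$, and $\Aut(\Op_{\infty,G})$ is a $1$-type with $\pi_0=\mathrm{Out}(G)$ and $\pi_1=Z(G)$.
\item For compact Lie groups, $\Eq(\Op_{\infty,G},\Op_{\infty,G'})$ is the space of equivalences between the orbit $\infty$-categories.
\item The $\infty$-category of global $\infty$-operads for the family of finite groups has a contractible space of automorphisms.
\end{enumerate}
\end{maincor}

For the trivial group this is the theorem of \cite{AGG15}. We know of no earlier version for a nontrivial finite group.

\begin{remark}
Theorem~\ref{THMI}(i) fails if only discrete colors are allowed. Suppose $G$ is a group with a nontrivial closed connected subgroup $H$. Then $H$ fixes every point of a discrete $G$-set, whereas $\iota(G/e)$ has colors but no $H$-fixed ones.
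\end{remark}

\begin{remark}
Our statements concern localizations, and we construct no model structures. The source of our nerve is the category of $G$-operads. For finite $G$ and one color, it is Quillen equivalent to the category of genuine equivariant operads by \cite{BP21}. We do not treat many-colored genuine equivariant operads, nor many-colored operads in orthogonal spaces.
\end{remark}

\begin{remark}
The main outside input is the description of operad-like structures by layered trees due to Blom--Loubaton--Ruit \cite{BLR26}, which builds on \cite{Bar18} and on work of Juran \cite{Jur25}. Our filtration of free operads is in the spirit of \cite{CHH18}. Computing pushouts by bar constructions follows \cite[Ch.~VII]{EKMM}, and the proof of Lemma~\ref{COMPLETION} uses Rezk's categorical homotopies \cite{Rez01}. As in \cite{AGG15}, we study equivalences by first characterizing corollas, although the characterization is different.
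\end{remark}

\subsection{Organization}

Section~\ref{BACK} collects the general tools, and Section~\ref{PRELIM} introduces covers, equivariant operads and trees. The nerve is built in Section~\ref{NERVE}. Section~\ref{RECT} analyzes free and cellular operads and proves Theorem~\ref{THMI}. Section~\ref{GLOBAL} proves Theorem~\ref{THMII}, and Section~\ref{UNIQUE} proves Theorem~\ref{THMIII} and Corollary~\ref{CORIV}.

\section{Background}\label{BACK}

We first record the point-set topology and the criteria for localization that we will use.

\subsection{Sharp maps and free quotients}

\begin{convention}
Topological spaces are compactly generated and weak Hausdorff. We use the following standard facts freely (see \cite[\S11]{May72} and \cite[App.~A, B]{Sch18}). Geometric realizations, and transfinite composites of closed inclusions, commute with finite limits and with fixed points. Fixed points commute with pushouts along closed inclusions. A transfinite composite of closed inclusions is a homotopy colimit, and so is the realization of a simplicial space whose degeneracies are inclusions of summands.
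\end{convention}

\begin{definition}[cf.\ \cite{Rez98}]
A map of spaces $E\to B$ is \emph{sharp} if its pullback square along any $B'\to B$ is a homotopy pullback.
\end{definition}

\begin{remark}\label{SHARP}
Serre fibrations are sharp. Sharp maps are closed under composition, base change and finite products, and sharpness can be tested after base change along a surjective covering. Since homotopy colimits of spaces are universal, a map $E\to B$ is sharp if it is a homotopy colimit of sharp maps $E_i\to B$ and remains that homotopy colimit after every base change.
\end{remark}

\begin{lemma}\label{QUOT}
Let a finite group $\Sigma$ act on the right of an $H$-space $Z$, commuting with the topological group $H$. Suppose $Z$ has a $\Sigma$-map to a Hausdorff space with free $\Sigma$-action. Then $Z\to Z/\Sigma$ is a covering, and
\[ \Sing\big((Z/\Sigma)^H\big)=\Big(\coprod_{\alpha\colon H\to\Sigma}\Sing Z^\alpha\Big)\Big/\Sigma,\qquad Z^\alpha=\{z : hz=z\alpha(h)\text{ for all }h\}, \]
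where $\alpha$ runs over the continuous homomorphisms. The quotient on the right is by a free action, so it is a homotopy quotient.
\end{lemma}
\begin{proof}
Each point of $Z$ has a neighborhood with disjoint translates, which gives the covering. Lift a simplex of $(Z/\Sigma)^H$ to a simplex $\sigma$ of $Z$. Each $h\sigma$ is another lift, so $h\sigma=\sigma\alpha(h)$ for a unique $\alpha(h)$. Evaluating at a vertex shows that $\alpha$ is a continuous homomorphism.
\end{proof}

\subsection{Localizations}

We call a functor a \emph{localization} if it exhibits its target as the $\infty$-categorical localization of its source at the maps it inverts.

\begin{theorem}\label{LOC}
A functor $F\colon\mathcal A\to\mathcal B$ is a localization in each of the following cases.
\begin{enumerate}
\item $\mathcal A$ is a category of cofibrant objects whose weak equivalences are the maps inverted by $F$; $\mathcal B$ has finite colimits; $F$ preserves the initial object and pushouts along cofibrations; and every map $Fa\to b$ is the image of a map $a\to a'$ followed by an equivalence.
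\item $F$ is a map of cartesian fibrations over a common base which preserves cartesian arrows and is a localization on each fiber.
\item For every $n\geq0$, the fibers of $\Fun([n],\mathcal A)\to\Fun([n],\mathcal B)$ are weakly contractible.
\end{enumerate}
\end{theorem}

Case (i) is dual to Cisinski's approximation theorem \cite[\S7.6]{Cis19}, and (ii) is dual to \cite[Prop.~2.1.4]{Hin16}; see also \cite[Tag 038U]{Ker}. In case (iii) the Rezk nerve of $\mathcal A$, relative to the inverted maps, is the complete Segal space of $\mathcal B$, so \cite[Thm.~3.8]{MG19} applies.

\section{Equivariant preliminaries}\label{PRELIM}

In this section we define the strict and the $\infty$-categorical operads to be compared, and the trees which mediate between them.

\subsection{Orbits and covers}

\begin{definition}\label{DATUM}
An \emph{orbit datum} is a topological monoid $G$ together with a nonempty set $\mathcal F$ of closed topological subgroups, such that
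\begin{itemize}
\item $\mathcal F$ is closed under passage to open subgroups of finite index;
\item each $H\in\mathcal F$ acts freely on $G$ by right multiplication, with Hausdorff quotient $G/H$.
\end{itemize}
An \emph{orbit} is a $G$-space isomorphic to some $G/H$ with $H\in\mathcal F$. We write $\Map$ for spaces of $G$-maps, so that $\Map(G/H,C)=C^H$. The orbits form an $\infty$-category $\OG$, and we put $\SG=\PSh(\OG)$. A $G$-space $C$ defines an object $\underline C=\Sing\Map(-,C)$ of $\SG$. A map in $\SG$ is \emph{surjective} if it is so on $\pi_0$ at each orbit.
\end{definition}

\begin{example}
A Hausdorff topological group with all its closed subgroups gives an orbit datum, after passing to the compactly generated topology. Groups carry this family unless we say otherwise.
\end{example}

\begin{example}\label{LEX}
Write $\bL(V,W)$ for the space of linear isometric embeddings, and let $\cL=\bL(\R^\infty,\R^\infty)$. A compact Lie subgroup of $\cL$ is \emph{universal} if it makes $\R^\infty$ a complete universe \cite{Sch20}. These subgroups form an orbit datum, because $\cL$ is Hausdorff and consists of injections. The finite universal subgroups form another. The orbit $\infty$-category is the global one, whose objects are the compact Lie (respectively finite) groups and whose morphisms come from all continuous homomorphisms \cite{Sch20,Kor18}.
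\end{example}

From now on we fix an orbit datum.

\begin{definition}
A \emph{cover} is a $G$-map $A\to B$ which is a covering with finite, possibly empty, fibers, such that each $g\in G$ maps $A_b$ bijectively to $A_{gb}$.
\end{definition}

\begin{lemma}\label{COVER}
Let $H\in\mathcal F$ and $k\ge0$. The functor $a\mapsto(G\times_Ha)\times\Delta^k$ is an equivalence from finite continuous $H$-sets to covers of $G/H\times\Delta^k$. For any cover $A\to B$, the map $\Sing A^H\to\Sing B^H$ is a Kan fibration with discrete fibers.
\end{lemma}
\begin{proof}
Let $N$ be the kernel of the action on $a$. The finite group $H/N$ acts freely on the Hausdorff space $G/N$, so $G\times_Ha=G/N\times_{H/N}a$ is a cover of $G/H$. Conversely, a cover of $G/H\times\Delta^k$ restricts over $\{eH\}\times\Delta^k$ to an $H$-space $a\times\Delta^k$. The induced map from $(G\times_Ha)\times\Delta^k$ is a fiberwise bijection of coverings, hence a homeomorphism. For the last claim, by uniqueness of lifts, a lift of a simplex of $B^H$ lies in $A^H$ as soon as one vertex does.
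\end{proof}

In particular a cover of an orbit is a finite sum of orbits. Moreover, $C\mapsto\underline C$ preserves base changes of covers, and is fully faithful on the category of covers of a given orbit.

\subsection{Equivariant operads}

\begin{definition}
Let $C$ be a $G$-space. A \emph{$C$-collection} $X$ is a sequence of $(G\times\Sigma_n)$-spaces $X(n)$, $n\ge0$, with equivariant maps $X(n)\to C^n\times C$ recording inputs and output. A \emph{$G$-operad} with colors $C$ is a $C$-collection $\P$ with continuous equivariant unit and composition maps
\[ C\longrightarrow\P(1),\qquad \P(m)\times_{C^m}\prod_{i=1}^m\P(n_i)\longrightarrow\P(n_1+\dots+n_m), \]
satisfying the usual axioms. Morphisms may change the colors. We write $\Op_C$ for the category of $G$-operads with colors $C$ and morphisms fixing $C$.
\end{definition}

As usual, we evaluate collections on arbitrary finite sets. For a cover $A\to B$, let $X(A\to B)$ be the space of continuous equivariant families $b\mapsto\xi_b\in X(A_b)$. If $B=G/H$ and $a$ is the fiber over $eH$, this is $X(a)^H$, the fixed points of $X(|a|)$ under the graph of $H\to\Sigma_{|a|}$. Colors give a map
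\begin{equation}\label{SIG}
X(A\to B)\longrightarrow\Map(A,C)\times\Map(B,C),
\end{equation}
whose fiber over $(x,y)$ we denote by $X(A\to B;x,y)$.

\begin{definition}\label{FIB}
A collection or operad is \emph{locally fibrant} if \eqref{SIG} is sharp for every cover of an orbit. It is \emph{semifibrant} if the second component of each such map is sharp.

A map of locally fibrant operads is a \emph{Dwyer--Kan equivalence} if it is a weak equivalence on all the spaces $\P(A\to R;x,y)$ with $R$ an orbit and, for each $H\in\mathcal F$, is essentially surjective on the homotopy categories of $H$-fixed colors and $H$-fixed unary operations. For a single color these are the \emph{graph equivalences}.
\end{definition}

Locally fibrant objects are semifibrant. The weaker notion is needed because the initial object of $\Op_C$ need not be locally fibrant.

\begin{definition}
The simplicial category $\FG$ has as objects the covers $A\to R$ of orbits. A $k$-simplex $f$ of maps from $A\to R$ to $B\to S$ consists of a $G$-map $q\colon S\times\Delta^k\to R$, a subcover $A_f\subseteq q^*A$, and a map of covers $\bar f\colon A_f\to B\times\Delta^k$ over $S\times\Delta^k$. Maps are composed by pullback, as partially defined maps. We call $f$ \emph{inert} if $\bar f$ is an isomorphism, and \emph{active} if $q$ is an equivalence and $A_f=q^*A$.
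\end{definition}

By Lemma~\ref{COVER}, the mapping spaces of $\FG$ are coverings of those of $\OG^{op}$. As an $\infty$-category, $\FG$ is the cocartesian fibration over $\OG^{op}$ whose fiber at $G/H$ is the category of finite pointed $H$-sets. The inert and active maps therefore form a factorization system. Inert maps from $A\to R$ to an \emph{elementary} object $(U=U)$ are the same as maps $U\to A$. In particular each orbit $U\subseteq A$ gives an inert map $\chi_U$.

\begin{definition}[cf.\ \cite{NS22}]\label{INFOP}
A \emph{$G$-$\infty$-operad} is a functor of $\infty$-categories $X\to\FG$ such that:
\begin{enumerate}
\item inert maps have cocartesian lifts with any given source;
\item the $\chi_U$ induce equivalences of fibers $X_{A\to R}\simeq\prod_{U\subseteq A}X_{U=U}$;
\item for $f\colon(A\to R)\to(B\to S)$ and objects $x,y$ over its source and target, the map $\Map^f(x,y)\to\prod_{V\subseteq B}\Map^{\chi_Vf}(x,(\chi_V)_!y)$ is an equivalence.
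\end{enumerate}
Here $\Map^f$ is the fiber of the mapping space over $f$. The morphisms of $\Op_{\infty,G}$ are the functors over $\FG$ which preserve the lifts in (i).
\end{definition}

For finite groups this is the definition of Nardin--Shah. The version in \cite{Bon19} is written with projections to $U\to R$ in place of $U=U$.

\subsection{Layered trees}

\begin{definition}
A \emph{tree} of height $n$ is a chain of covers $t=(A_0\to\dots\to A_n)$ whose \emph{root} $\rho t=A_n$ is an orbit. A morphism from $s=(B_0\to\dots\to B_m)$ to $t$ consists of $\varphi\colon[m]\to[n]$ in $\Delta$ and $G$-maps $B_i\to A_{\varphi(i)}$ forming cartesian squares. With their natural mapping spaces, trees form an $\infty$-category $\T$ over $\Delta$. We write $\T_n$ for the fiber over $[n]$, so $\T_0=\OG$. Trees of height one are \emph{corollas}. The \emph{edges} of $t$ are the orbits of the $A_i$, and its \emph{vertices} are the corollas into which the covers $A_{i-1}\to A_i$ decompose.
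\end{definition}

By Lemma~\ref{COVER}, the space of morphisms $s\to t$ over $\varphi$ fibers over $\Map(B_m,A_{\varphi(m)})$. The fiber is the set of isomorphisms, over $B_m$, from $s$ to the pullback of $\varphi^*t$. In particular $\rho\colon\T_n\to\OG$ is a right fibration.

A chain of covers ending in a finite sum of orbits is a sum of trees, and we evaluate a presheaf on it by taking the product.

\begin{definition}
A presheaf $Y$ on $\T$ is \emph{Segal} if, for every tree,
\[ Y(t)\xrightarrow{\ \simeq\ }Y(A_0\to A_1)\times_{Y(A_1)}\dots\times_{Y(A_{n-1})}Y(A_{n-1}\to A_n). \]
It is \emph{complete} if in addition each Segal space $[n]\mapsto Y(R=\dots=R)$ is complete. We write $\Seg$ for the $\infty$-category of Segal presheaves, and $L$ for the reflection of $\PSh(\T)$ onto the complete ones.
\end{definition}

For a $G$-$\infty$-operad $X$, call a map inert if it is a cocartesian lift of an inert map. Call maps active, and objects elementary, if their images are. Let $\Omega[X]$ be the $\infty$-category of chains of active maps ending in an elementary object. A morphism $s\to t$ in it is a map $\varphi$ in $\Delta$ with an inert transformation $t\varphi\to s$.

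Sending a tree to the chain of objects $(A_i\to A_n)$ gives an equivalence $\T\simeq\Omega[\FG]$. Indeed, every active chain is equivalent to one over a single orbit. By uniqueness of inert--active factorizations, an inert transformation is given by its last component and an identification of its target with the resulting pullback, which matches the description of morphisms above.

\begin{theorem}[{\cite[Thm.~D and \S4]{BLR26}}]\label{BLR}
The $\infty$-category $\Op_{\infty,G}$ is equivalent to that of complete Segal presheaves on $\T$. The equivalence sends $X$ to the presheaf classified by $\Omega[X]\to\Omega[\FG]$, whose value at $t$ is the space of lifts of $t$ to $X$.
\end{theorem}

The cited theorem holds for the weak Segal fibrations over any algebraic pattern. For $\FG$ these are the objects of Definition~\ref{INFOP}, since each component of the $\infty$-category of inert maps from $A\to R$ to elementary objects has one of the $\chi_U$ as an initial object. We use this equivalence as an identification.

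\begin{notation}
Let $y$ be the Yoneda embedding of $\T$, and let $\col Y\in\SG$ be the restriction of $Y$ to $\T_0$. The functor $\col$ has a right adjoint $(\cosk K)(t)=\prod_iK(A_i)$, whose values are Segal. Its left adjoint $\iota$ has $(\iota K)(t)=K(\rho t)$ if all maps in $t$ are isomorphisms, and $(\iota K)(t)=\varnothing$ otherwise; these presheaves are complete. A map $Y\to Y'$ is \emph{fully faithful} if $Y\simeq Y'\times_{\cosk\col Y'}\cosk\col Y$. For Segal presheaves this can be checked on corollas.

We regard simplicial spaces as presheaves on $\T$ by restriction along $\T\to\Delta$. For $t$ of height $n$ and a simplicial space $I$ over $\Delta^n$, put $y(t)|_I=y(t)\times_{\Delta^n}I$.
\end{notation}

\begin{lemma}\label{SIMP}
If a map $I\to I'$ over $\Delta^n$ is inverted by the reflection onto (complete) Segal spaces, then $y(t)|_I\to y(t)|_{I'}$ is inverted by the reflection onto (complete) Segal presheaves.
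\end{lemma}
\begin{proof}
The functor $I\mapsto y(t)|_I$ preserves colimits, and sends $\varphi\colon\Delta^m\to\Delta^n$ to the sum of the trees making up $\varphi^*t$. Its right adjoint thus sends $Y$ to a simplicial space over $\Delta^n$ with fiber $Y(\varphi^*t)$ over $\varphi$. This is a (complete) Segal space if $Y$ is a (complete) Segal presheaf, and so is $\Delta^n$ itself.
\end{proof}

\begin{lemma}\label{COMPLETION}
If $Y\to Y'$ is fully faithful and surjective on colors, then $L$ inverts it.
\end{lemma}
\begin{proof}
Let $J$ be the nerve of the free isomorphism. Lemma~\ref{SIMP} applies to $\Delta^n\times J\to\Delta^n$ by \cite{Rez01}. Hence $L$ inverts $Z\times J\to Z$ for representable $Z$, and so for all $Z$.

Suppose $Y''\to Y'$ is fully faithful. Since $\col(Z\times J)=\col Z\amalg\col Z$, any two maps $Z\to Y''$ over $Y'$ extend to $Z\times J$, and thus become homotopic under $L$. All terms of the \v Cech nerve of $Y\to Y'$ are fully faithful over $Y'$, and there are maps over $Y'$ in both directions between any two of them. So $L$ takes the \v Cech nerve to a constant diagram. Its colimit is $Y'$, because $Y\to Y'$ is surjective on $\pi_0$ at every tree.
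\end{proof}

\section{The genuine operadic nerve}\label{NERVE}

We now construct $N^\otimes$ and compute it on trees.

\subsection{Categories of operators}

\begin{definition}
Let $\P$ be a $G$-operad with colors $C$. For $k\ge0$, the category $\P^\otimes_k$ has as objects the pairs $(A\to R,x)$, with $x\colon A\times\Delta^k\to C$ a $G$-map. A morphism to $(B\to S,y)$ is a $k$-simplex $f$ of maps in $\FG$ together with
\[ \xi\in\P(A_f\to B\times\Delta^k;\,x|_{A_f},\,y). \]
The composite of $(f,\xi)$ and $(g,\psi)$ lies over $gf$, and its operation at a point $w$ is $\psi_w\circ(\xi_b)_{b\in\bar g^{-1}(w)}$. The category axioms hold pointwise, by the operad axioms. The \emph{genuine operadic nerve} is the colimit of $\infty$-categories
\[ N^\otimes\P=\colim_{[k]\in\Delta^{op}}\P^\otimes_k\ \longrightarrow\ \FG. \]
\end{definition}

Equivalently, $N^\otimes\P$ is the $\infty$-category associated to the nerve of $\P^\otimes_\bullet$, viewed as a category object in simplicial sets. If $C$ is discrete, then $\P^\otimes_\bullet$ is a simplicial category and $N^\otimes\P$ is its coherent nerve. If moreover $G$ is finite, we recover the construction of \cite[\S4]{Bon19}, applied to the genuine equivariant operad of fixed points of $\P$.

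\begin{proposition}
The nerve defines a functor $N^\otimes\colon\Op^G_f\to\Op_{\infty,G}$.
\end{proposition}
\begin{proof}
Fix $A\to R$ and $B\to S$. For a cover $Z\to B$, let $M_Z$ be the space of pairs of $G$-maps $q\colon S\to R$ and $u\colon Z\to A$ such that $u$ lies over $q$ and is injective on each fiber of $Z\to S$. It is Hausdorff, and $\Aut(Z/B)$ acts freely on it. By Lemma~\ref{COVER}, the morphisms of $\P^\otimes_\bullet$ over our two objects form the singular complex of
\[ \coprod_{[Z\to B]}\Big(\big(M_Z\times\Map(A,C)\big)\times_{\Map(Z,C)}\P(Z\to B)\Big)\Big/\Aut(Z/B). \]
This space maps to $\big(\coprod M_Z/\Aut(Z/B)\big)\times\Map(A,C)\times\Map(B,C)$. Over the covering $M_Z$ that map is a base change of \eqref{SIG}, so it is sharp. Hence the nerve of $\P^\otimes_\bullet$ is a Segal space, and its mapping spaces and their homotopy fibers over $\FG$ are strict fibers. Completion of Segal spaces is fully faithful and essentially surjective \cite{Rez01}. So every object of $N^\otimes\P$ is equivalent to a pair $(A\to R,x)$, and
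\begin{equation}\label{MAPF}
\Map^f(x,y)\simeq\prod_{V\subseteq B}\P\big(\bar f^{-1}V\to V;\ x|_{\bar f^{-1}V},\ y|_V\big).
\end{equation}

If $f$ is inert, identity operations give a lift $x\to x|_B$. Precomposition with it is a homeomorphism on the spaces \eqref{MAPF}, so it is cocartesian. In particular this applies to equivalences $f$, so every object in the fiber over $A\to R$ is equivalent there to a map $x\colon A\to C$. This proves (i) of Definition~\ref{INFOP} and essential surjectivity in (ii). Full faithfulness in (ii), and (iii), are read off from \eqref{MAPF}. Maps of operads preserve identity operations, and so preserve the cocartesian lifts.
\end{proof}

\subsection{The nerve on trees}

\begin{definition}
For a $G$-operad $\P$, let $\nu\P$ be the presheaf on $\T$ with $\col\nu\P=\underline C$ and
\[ \nu\P(t)=\Sing\Big(\P(A_0\to A_1)\times_{\Map(A_1,C)}\dots\times_{\Map(A_{n-1},C)}\P(A_{n-1}\to A_n)\Big). \]
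Morphisms of trees act by restricting, composing, and inserting identities.
\end{definition}

If $\P$ is semifibrant these fiber products are homotopy fiber products, so $\nu\P$ is Segal.

\begin{proposition}\label{THETA}
For locally fibrant $\P$ there is a natural map $\nu\P\to N^\otimes\P$ which is fully faithful and surjective on colors. Hence $N^\otimes\simeq L\nu$, and $N^\otimes$ inverts exactly the Dwyer--Kan equivalences.
\end{proposition}
\begin{proof}
In simplicial degree $k$, we can view $\nu\P$ as a presheaf of sets on an ordinary category of trees. Let $\mathcal E_k$ be its category of elements. An object of $\mathcal E_k$ gives a chain of active maps in $\P^\otimes_k$ over the chain $(A_i\to A_n)_i$. A morphism gives a transformation of such chains, lying over inert maps and labeled by identities. We obtain functors $\mathcal E_k\to\Omega[N^\otimes\P]$, compatible in $k$ and natural in $\P$. The colimit of the $\mathcal E_k$ is the right fibration over $\T$ classified by $\nu\P$ \cite{BdB18}. For the terminal operad we get the equivalence $\T\simeq\Omega[\FG]$. By naturality we thus have a map of right fibrations over $\T$, which is the required map.

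It is surjective on colors by the previous proof. It is fully faithful by \eqref{MAPF}, because the fibers of \eqref{SIG} are its homotopy fibers. Lemma~\ref{COMPLETION} gives $N^\otimes\simeq L\nu$. Finally, a fully faithful map of complete Segal presheaves which is essentially surjective at each orbit is an equivalence on colors, by completeness, and hence an equivalence. The converse is clear.
\end{proof}

\section{Rectification}\label{RECT}

In this section we prove Theorem~\ref{THMI}. Most of the work takes place over a fixed $G$-space of colors $C$, and we put $K=\underline C$.

\subsection{Free operads}\label{FREESEC}

Let $\Seg_K$ be the fiber of $\col\colon\Seg\to\SG$ over $K$. It has the initial object $\iota K$, and its weakly contractible colimits are computed in $\Seg$. Let $\Coll_K$ be the $\infty$-category of presheaves on $\T_1$ over the restriction of $\cosk K$. A $C$-collection $X$ gives an object $\nu X=\Sing X(-)$ of $\Coll_K$.

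\begin{notation}
Since $\T_m\to\OG$ is a right fibration, $\PSh(\T_m)$ is a slice of $\SG$. For $Y\in\PSh(\T)$, let $Y_m\in\SG$ be the object underlying the restriction of $Y$ to $\T_m$. Thus $Y_m(R)$ is the colimit of $Y(t)$ over the groupoid of trees of height $m$ with root $R$. The functors $Y\mapsto Y_m$ preserve colimits and jointly detect equivalences. Each $\varphi\colon[m]\to[n]$ with $\varphi(m)=n$ induces a map $Y_n\to Y_m$.

For $W\in\PSh(\T_n)$ and $I\subseteq\Delta^n$, let $I[W]$ be the colimit of $y(t)|_I$ over the elements of $W$. So $\Delta^n[W]$ is the left Kan extension of $W$ to $\T$. We have $y(t)_m=\coprod_{\varphi}\underline{A}_{\varphi(m)}$. It follows that $I[W]_m$ is a sum indexed by the $m$-simplices $\varphi$ of $I$, and that the summand of $\varphi$ is $W$ whenever $\varphi(m)=n$.
\end{notation}

Restriction $\Seg_K\to\Coll_K$ is conservative and preserves filtered colimits. A map $\partial\Delta^1[W]\to Y$ is the same as a map $W\to\cosk\col Y$ on $\T_1$. Hence the left adjoint $\Free$ of restriction sends $W$ to the Segal reflection of
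\begin{equation}\label{FREEEQ}
\iota K\amalg_{\partial\Delta^1[W]}\Delta^1[W].
\end{equation}
The reflection does not change colors, as $\cosk$ takes Segal values.

\begin{definition}
A collection $X$ is \emph{$\Sigma$-free} if each $X(n)$ has a $\Sigma_n$-map to a Hausdorff space with free $\Sigma_n$-action.
\end{definition}

For such $X$, the free operad $FX\in\Op_C$ is graded by \emph{weight}, the number of generators in an operation. It is built by induction on weight from
\begin{equation}\label{REC}
FX(a)=1(a)\amalg\coprod_{m\ge0}Z_m(a)/\Sigma_m,\qquad Z_m(a)=\coprod_{f\colon a\to\{1,\dots,m\}}X(m)\times_{C^m}\prod_{i=1}^mFX(f^{-1}i),
\end{equation}
where $1(a)$ is $C$ if $|a|=1$ and is empty otherwise. The quotient maps are coverings, so they remain quotient maps after base change. Therefore grafting is continuous, and the universal property follows by induction on weight.

\begin{proposition}\label{FREE}
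If $X$ is $\Sigma$-free and semifibrant, then $FX$ is semifibrant and the map $\Free(\nu X)\to\nu FX$ is an equivalence.
\end{proposition}
\begin{proof}
Let $A\to R=G/H$ be a cover with fiber $a$. Consider the pairs of a homomorphism $\alpha\colon H\to\Sigma_m$ and an $\alpha$-equivariant $f\colon a\to\{1,\dots,m\}$. Their action groupoid under $\Sigma_m$ is equivalent to the groupoid of factorizations $A\to B\to R$ through a cover of degree $m$. The summand of $Z_m(a)^\alpha$ indexed by $f$ is
\[ FX(A\to B)\times_{\Map(B,C)}X(B\to R). \]
By induction on weight, its map to $\Map(R,C)$ is a composite of base changes of sharp maps. Lemma~\ref{QUOT} expresses the part of $FX(A\to R)$ of positive weight as a homotopy colimit of these spaces, also after any base change. So $FX$ is semifibrant by Remark~\ref{SHARP}, and $Y=\nu FX$ is Segal.

A point of $Y(A_0\to\dots\to A_m)$ has a \emph{profile} $(w_1,\dots,w_m)$. Here $w_i$ is the total weight of the operations at the points of $A_i$ over one point of $A_m$. Profiles decompose $Y_m$ into summands. We claim that for $n\ge2$,
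\begin{equation}\label{ROOT}
d_{n-1}\colon\{w_n=1\}\subseteq Y_n\longrightarrow\{w_{n-1}\ge1\}\subseteq Y_{n-1}\quad\text{is an equivalence.}
\end{equation}
To see this, fix a tree $t'$ of height $n-1$ with last map $A\to R$. Apply Lemma~\ref{QUOT} to the fiber product over $C^a$ of $Z_m(a)$ with the space of $FX$-labelings of the other layers of the fiber of $t'$ over $eH$. It identifies the part $\{w_{n-1}\ge1\}$ of $Y(t')$ with the homotopy colimit of the parts $\{w_n=1\}$ of $Y(t)$, over the groupoid of trees $t$ with $d_{n-1}t=t'$. Taking the colimit over $t'$ gives \eqref{ROOT}.

Operations of weight zero are identities. So a unique degeneracy identifies the summand of any profile with that of the \emph{reduced} profile $(v_1,\dots,v_r)$, obtained by deleting zeros. Define the \emph{rank} of the profile to be $(k,n)$, where $k=\sum v_i$, and where $n=r+1$ if $r>0$ and $v_r\ge2$, and $n=r$ otherwise. Restriction along a morphism of trees either lowers $k$ or adds up blocks of consecutive entries of the reduced profile. It therefore does not raise the rank in the lexicographic order. Since $n\le k$, ranks give an exhaustive sequence of subpresheaves of $Y$.

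The part with $k\le1$ consists of $K$, $\nu X$ and their degeneracies. This is the pushout \eqref{FREEEQ} for $W=\nu X$. It remains to show that each later step is inverted by the Segal reflection.

Fix a rank $(k,n)$ with $k\ge2$, so that $n\ge2$. Let $Y'\subseteq Y''$ be the parts of rank less than, respectively at most, $(k,n)$. Among the profiles of total weight $k$ without zeros, let $W\subseteq Y_n$ be the part with $w_n=1$, and $W'\subseteq Y_{n-1}$ the part with $w_{n-1}\ge2$. By \eqref{ROOT}, $d_{n-1}\colon W\to W'$ is an equivalence.

The map $\Delta^n[W]\to Y''$ sends $\Lambda^n_{n-1}[W]$ into $Y'$. Indeed, omitting $0$ or $n$ lowers $k$, and omitting $i$ with $0<i<n-1$ gives rank $(k,n-1)$. The other summands of $\Delta^n[W]_m$ are copies of $W$, indexed by the maps $\varphi$ with image $[n]$ or $[n]\setminus\{n-1\}$. They map by equivalences onto the degeneracies of $W$ and of $W'$, which are exactly the summands of $Y''_m$ outside $Y'_m$. Hence
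\[ Y''\simeq Y'\amalg_{\Lambda^n_{n-1}[W]}\Delta^n[W]. \]
Segal spaces are local for inner horns \cite{JT07}, so Lemma~\ref{SIMP} finishes the proof.
\end{proof}

\subsection{Cellular operads}\label{CELLSEC}

The category $\Op_C$ is cocomplete by the adjoint functor theorem, since a cocone factors through the suboperad it generates. We write $\amalg$ for its coproduct. A \emph{weak equivalence} in $\Op_C$ is a map of semifibrant operads inverted by $\nu$.

\begin{definition}
Let $S\to D$ be a map of $\Sigma$-free semifibrant collections, with mapping cylinder $M$. Given a map $S\to\Q$ to an operad, we call $\Q\to\Q\amalg_{FS}FM$ an \emph{attachment}. A map is \emph{cellular} if it is a transfinite composite of attachments. An operad is \emph{cellular} if the map to it from the initial operad is.
\end{definition}

The cylinder $M$ is again $\Sigma$-free and semifibrant, being fiberwise homotopy equivalent to $D$.

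\begin{lemma}\label{SUMMAND}
In each arity, $\Q\to\Q\amalg FX$ is the inclusion of an equivariant summand.
\end{lemma}
\begin{proof}
Form an operad $\Q_+$ with $\Q_+(n)=\Q(n)\sqcup C^{n+1}$, in which any composite involving a new operation is new. Let $r\colon\Q\amalg FX\to\Q_+$ be the identity on $\Q$ and send $X$ to new operations. The topological sum $\Q\sqcup r^{-1}(\text{new})$ is an operad with an injective map to $\Q\amalg FX$. Both $\Q$ and $X$ factor through this map, so it has a section and is an isomorphism.
\end{proof}

\begin{proposition}\label{CELL}
Cellular operads are semifibrant. On cellular operads, the functor $\nu$ to $\Seg_K$ preserves the initial object and pushouts along cellular maps. It also preserves the pushouts defining attachments, and transfinite composites of attachments.
\end{proposition}
\begin{proof}
Call $\Q$ \emph{good} if, for every $\Sigma$-free semifibrant $X$, the operad $\Q\amalg FX$ is semifibrant and $\nu\Q\amalg\nu FX\simeq\nu(\Q\amalg FX)$. By Proposition~\ref{FREE}, $\nu$ preserves the initial operad, this operad is good, and $\Q\amalg FX$ is good whenever $\Q$ is.

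Consider an attachment $\Q\to\Q'$ with $\Q$ good. The cylinder $M$ is the realization of a simplicial collection with $M_p=S^{\sqcup(p+1)}\sqcup D$. Put
\[ \mathcal B_p=\Q\amalg_{FS}FM_p=\Q\amalg F(S^{\sqcup p}\sqcup D). \]
Realization preserves fiber products, so the aritywise realization $|\mathcal B_\bullet|$ is an operad. For the same reason, a map of collections $|\mathcal B_\bullet|\to\P$ is a map of operads exactly when its restriction to each $\mathcal B_p\times\{z\}$, $z\in\Delta^p$, is one. Such a map is therefore a compatible family of operad maps $\mathcal B_p\to\P^{\Delta^p}$, where $\P^{\Delta^p}$ is the operad of simplices with constant colors. This amounts to maps $\Q\to\P$ and $M\to\P$ which agree on $S$. Thus $\Q'=|\mathcal B_\bullet|$.

By Lemma~\ref{SUMMAND} the degeneracies of $\mathcal B_\bullet$ are inclusions of summands. This persists under fixed points, fiber products and base change. So $\Q'$ is semifibrant by Remark~\ref{SHARP}, and $\nu\Q'\simeq\colim_p\nu\mathcal B_p$. Goodness and Proposition~\ref{FREE} give $\nu\mathcal B_p\simeq\nu\Q\amalg_{\nu FS}\nu FM_p$, and passing to the colimit,
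\[ \nu\Q'\simeq\nu\Q\amalg_{\nu FS}\nu FM. \]
The same formula for $\Q\amalg FX$ in place of $\Q$ shows that $\Q'$ is good.

The map $\Q\to\mathcal B_0\to\Q'$ is a closed inclusion. So transfinite composites of attachments are formed aritywise, are preserved by $\nu$, and preserve semifibrancy and goodness. By induction all cellular operads are good. The claim on pushouts along cellular maps follows by pasting pushout squares.
\end{proof}

\begin{notation}
For a corolla $c=(G\times_Ha\to G/H)$ with $|a|=n$, let $\Fr(c)=(G\times\Sigma_n)/H$ be its bundle of numberings of fibers, placed in arity $n$. It is Hausdorff with free $\Sigma_n$-action, it corepresents $X\mapsto X(c)$, and $\nu\Fr(c)$ is the presheaf on $\T_1$ represented by $c$.

Let $E(n)$ be Milnor's infinite join of copies of $\coprod_c\Fr(c)$, where $c$ runs over the corollas of degree $n$. It is Hausdorff with free $\Sigma_n$-action. Each $E(c)$ is an infinite join of nonempty spaces, so is weakly contractible. For semifibrant $X$, the aritywise product $X\times E$ is thus $\Sigma$-free and semifibrant, and $\nu(X\times E)\simeq\nu X$.
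\end{notation}

\begin{proposition}\label{FACTOR}
Let $\Q$ be cellular.
\begin{enumerate}
\item Every map $\Q\to\P$ to a semifibrant operad factors functorially as a cellular map $\Q\to\Q'$ followed by a weak equivalence. If $\P$ is locally fibrant, so is $\Q'$.
\item There is a functorial cellular weak equivalence $\Q\to\Q'$ with $\Q'$ locally fibrant.
\item Every map $\nu\Q\to Y$ in $\Seg_K$ is the image of a cellular map followed by an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
All three parts use one construction. Start with $\Q_0=\Q$. Given a map of collections $\Q_i\to D_i$ with $D_i$ semifibrant, let $\Q_{i+1}$ be the attachment along
\[ \Q_i\longleftarrow\Q_i\times E\longrightarrow D_i\times E, \]
and let $M_i$ be the cylinder. Put $\Q'=\colim\Q_i$. By Proposition~\ref{CELL},
\begin{equation}\label{STEP}
\nu\Q_{i+1}\simeq\nu\Q_i\amalg_{\Free(\nu\Q_i)}\Free(\nu D_i).
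\end{equation}
The map of collections $\Q_i\times E\to\Q_{i+1}$ factors through $M_i$. So the sequences $\nu\Q_i$ and $\nu M_i\simeq\nu D_i$ interleave, and $\nu\Q'\simeq\colim\nu D_i$ in $\Coll_K$. The interleaving persists after any base change of \eqref{SIG}. Hence $\Q'$ is locally fibrant if all $D_i$ are.

For (i), take $D_i=\P$, and extend $\Q_i\to\P$ to $\Q_{i+1}$ by projecting the cylinder. The maps $\nu D_i\to\nu D_{i+1}$ lie over $\nu\P$, so they are equivalences.

For (ii), let $D_i(n)$ be the mapping path space of $\Q_i(n)\to C^{n+1}$. Then $D_i$ is locally fibrant, and $\Q_i\to\Q_{i+1}$ is a weak equivalence by \eqref{STEP}.

For (iii), suppose $\nu\Q_i\to Y$ has been constructed. We claim that in $\Coll_K$ it factors as the image of some $\Q_i\to D_i$ followed by an equivalence. Granting this, \eqref{STEP} extends the map to $\nu\Q_{i+1}$, and we conclude as in (i).

To prove the claim, let $D$ be a collection with a map $\nu D\to Y$, starting from $D=\Q_i$. Consider a corolla $c$, a map $\partial\Delta^k\to D(c)$, and an extension to $\Delta^k$ of its image in $Y(c)$. Attach $\Fr(c)\times\Delta^k$ to $D$ along $\Fr(c)\times\partial\Delta^k$. The colors of the new cell are given by a representative, relative to the boundary, of the image of the extension in $\cosk K(c)$. Since $\nu$ preserves this pushout, the map to $Y$ extends. Do this for all such data, and repeat countably often. The result maps to $Y$ by an equivalence, and its mapping path space is the required $D_i$.
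\end{proof}

\begin{theorem}\label{FIXED}
For every $G$-space $C$, the functor $\nu$ from locally fibrant operads in $\Op_C$ to $\Seg_K$ is a localization.
\end{theorem}
\begin{proof}
Cellular operads, with cellular maps and weak equivalences, form a category of cofibrant objects. Factorizations come from Proposition~\ref{FACTOR}(i), and trivial cofibrations are stable under pushout by Proposition~\ref{CELL}. By Propositions~\ref{CELL} and~\ref{FACTOR}(iii), Theorem~\ref{LOC}(i) applies. So $\nu$ is a localization on cellular operads.

Proposition~\ref{FACTOR}(i) gives a natural weak equivalence $\P^c\to\P$ from a cellular operad to any semifibrant one. Hence cellular and semifibrant operads have the same localization. Part (ii) extends this to a natural zigzag $\P\leftarrow\P^c\to\P^{cf}$ ending in a locally fibrant operad. If $\P$ is locally fibrant then so is the whole zigzag. Hence locally fibrant operads have that localization as well.
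\end{proof}

\subsection{Proof of Theorem \ref{THMI}}\label{PROOFI}

\begin{proof}[Proof of Theorem~\ref{THMI}]
Let $\mathcal C$ be a full subcategory of the ordinary category of $G$-spaces, and let $\Op^{\mathcal C}_f$ consist of the locally fibrant operads with colors in $\mathcal C$. Pulling back operations along maps of colors makes $\Op^{\mathcal C}_f\to\mathcal C$ a cartesian fibration. The functor $\col\colon\Seg\to\SG$ is also a cartesian fibration, and its cartesian arrows are the fully faithful maps. By sharpness of \eqref{SIG}, $\nu$ preserves cartesian arrows. Theorems~\ref{FIXED} and~\ref{LOC}(ii) show that
\[ \Op^{\mathcal C}_f\longrightarrow\mathcal C\times_{\SG}\Seg \]
is a localization.

By Theorem~\ref{FIXED}, every $Y\in\Seg_{\underline C}$ has the form $\nu\P$. So $Y\to LY$ is fully faithful and surjective on colors, by Proposition~\ref{THETA}. Conversely, if $X$ is complete and $\underline C\to\col X$ is surjective, then $X$ is the reflection of its pullback to $\underline C$, by Lemma~\ref{COMPLETION}. Thus $L$ identifies $\mathcal C\times_{\SG}\Seg$ with the $\infty$-category $\mathcal A$ of triples
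\[ \big(C\in\mathcal C,\quad X\in\Op_{\infty,G},\quad \underline C\to\col X\text{ surjective}\big). \]
For $\mathcal C=\{*\}$ this proves (ii).

Now let $\mathcal C$ consist of all $G$-spaces, or of all sums of orbits. We apply Theorem~\ref{LOC}(iii) to $\mathcal A\to\Op_{\infty,G}$. The fiber over $X_0\to\dots\to X_n$ consists of the chains $C_0\to\dots\to C_n$ with compatible surjections $\underline C_i\to\col X_i$. It has binary coproducts. It is also nonempty: choose sums of orbits $C'_i$ surjecting onto $\col X_i$, and put $C_i=C'_0\sqcup\dots\sqcup C'_i$. So it is weakly contractible. Therefore $N^\otimes\simeq L\nu$ is a composite of two localizations, and Proposition~\ref{THETA} identifies the maps it inverts.
\end{proof}

\section{Global operads}\label{GLOBAL}

In this section the orbit datum is $\cL$ with all its universal subgroups (Example~\ref{LEX}).

\subsection{The global nerve}

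An \emph{orthogonal space} is a continuous functor from finite-dimensional inner product spaces and isometric embeddings to spaces. The box product $\boxtimes$ is the Day convolution for direct sum, and its unit is the terminal object \cite[\S1.3]{Sch18}. A \emph{global operad} is a single-colored operad for $\boxtimes$ \cite{Bar23}.

For a universal subgroup $H$, choose finite-dimensional subrepresentations $V_0\subseteq V_1\subseteq\cdots$ exhausting $\R^\infty$. For an orthogonal space $Z$ with $H$-action, put
\[ Z[H]=\hocolim_iZ(V_i)^H. \]
A map of global operads is a \emph{global graph equivalence} if it is a weak equivalence on $\P(a)[H]$ for all $H$ and all finite $H$-sets $a$. In the language of \cite{Bar23}, it is a $\Sigma_n$-global equivalence in each arity $n$.

\begin{definition}[cf.\ \cite{Lin13}]
Let $\ev Z$ be the realization of the simplicial space whose $p$-simplices are flags $W_0\subseteq\dots\subseteq W_p$ of finite-dimensional subspaces of $\R^\infty$, together with a point of $Z(W_0)$. These are topologized as a bundle over the space of flags. The monoid $\cL$ acts by taking images.
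\end{definition}

The functor $\ev$ preserves colimits, products with spaces, and closed inclusions.

\begin{lemma}\label{BOX}
\begin{enumerate}
\item There is a natural equivalence $(\ev Z)^H\simeq Z[H]$.
\item For an $H$-equivariant family $(Z_v)_{v\in b}$ indexed by a finite $H$-set $b$, the projections induce a weak equivalence $(\ev\boxtimes_vZ_v)^H\to(\prod_v\ev Z_v)^H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $\ev Z$ by the closed subspaces of flags contained in $V_i$. Since $V_i$ is the largest subspace occurring in the $i$-th stage, the natural map from that stage to $Z(V_i)$ is an $H$-homotopy equivalence. This proves (i). It also reduces (ii) to showing that $r\colon\boxtimes_vZ_v\to\prod_vZ_v$ is an equivalence on $(-)[H]$.

For this we adapt \cite[Thm.~1.3.2]{Sch18}. We may assume $b\neq\varnothing$. The universal multimorphism gives a natural equivariant map $l\colon\prod_vZ_v(V)\to(\boxtimes_vZ_v)(V\otimes\R^b)$. Let $e_v$ be the standard basis of $\R^b$. The composite $rl$ is induced on the $v$-th factor by $-\otimes e_v$. On the image of $\prod_vZ_v(W_v)$ under an embedding $\bigoplus_vW_v\to V$, the composite $lr$ is induced by $(w_v)\mapsto\sum_vw_v\otimes e_v$.

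Move each $e_v$ along the shortest great circle arc to the unit diagonal vector $\delta$. This gives natural equivariant homotopies from both composites to the maps induced by $-\otimes\delta$. Those maps are equivalences on $(-)[H]$ (cf.\ \cite[Thm.~1.1.10]{Sch18}), since each $V_i\otimes\R^b$ embeds in some $V_j$, and any two equivariant embeddings become homotopic after enlarging the target. The two-out-of-six property finishes the proof.
\end{proof}

Let $\P$ be a global operad. For a chain of finite sets $\tau=(a_0\to\dots\to a_n=*)$, let $\P^\boxtimes(\tau)$ be the box product of the $\P(a_v)$, where $v$ runs over $a_1\sqcup\dots\sqcup a_n$ and $a_v$ is the preimage of $v$. This is contravariant in non-equivariant trees. Inner faces use composition, degeneracies use the unit, and the other faces use the projections, which exist because the unit of $\boxtimes$ is terminal.

\begin{definition}
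For $t\in\T$, let $t_r$ be its fiber over $r\in\rho t$. Define $\nu\P(t)$ to be the singular complex of the space of continuous equivariant families $r\mapsto\xi_r\in\ev\P^\boxtimes(t_r)$. For $\rho t=\cL/H$ this is $\Sing(\ev\P^\boxtimes(t_{eH}))^H$. For a symmetric sequence $X$, the same formula on corollas defines $\nu X$.
\end{definition}

A morphism of trees induces morphisms of fibers, so $\nu\P$ is a presheaf on $\T$. By Lemma~\ref{BOX}, it is always Segal with contractible colors, and $\nu$ inverts exactly the global graph equivalences.

\subsection{Proof of Theorem \ref{THMII}}

\begin{proof}[Proof of Theorem~\ref{THMII}]
Section~\ref{PROOFI} identifies $\Seg_*$ with single-colored global $\infty$-operads, so we must show that $\nu$ is a localization. We run Sections~\ref{FREESEC} and~\ref{CELLSEC} with one color and with $\boxtimes$ in place of the product. No fibrancy conditions arise, and Proposition~\ref{FACTOR}(ii) is not needed. Take $E(n)=\bL(\R^n,-)$, and call $X$ \emph{$\Sigma$-free} if it admits a map to $E$. Each $E(a)[H]$ is contractible, because $\R^\infty$ is a complete universe. So again $\nu(X\times E)\simeq\nu X$. The ambient category enters at four points.

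\emph{Proposition~\ref{FREE}.} Formula \eqref{REC} holds with $\boxtimes$, which preserves colimits in each variable. Let $Z$ be the box product of $Z_m(a)$ with the labels of the other layers of a tree. Then $\ev(Z/\Sigma_m)=(\ev Z)/\Sigma_m$. Projection to $X(m)$ gives a $\Sigma_m$-map from $\ev Z$ to the free Hausdorff $\Sigma_m$-space $\bL(\R^m,\R^\infty)$. So Lemma~\ref{QUOT} applies and proves \eqref{ROOT}. The rest of the proof uses only \eqref{ROOT}, the weight grading, and the fact that weights zero and one are the unit and $X$.

\emph{Lemma~\ref{SUMMAND}.} The proof applies with $\Q_+(n)=\Q(n)\sqcup*$, because $\boxtimes$ distributes over sums.

\emph{Proposition~\ref{CELL}.} Realization commutes with $\boxtimes$, and $\P^{\Delta^p}$ is an operad by means of the diagonal of $\Delta^p$. So an attachment is again $|\mathcal B_\bullet|$. Both $\boxtimes$ and $\ev$ preserve realizations and inclusions of summands, which gives $\nu|\mathcal B_\bullet|\simeq\colim\nu\mathcal B_p$. Preservation of transfinite composites can be checked on corollas, where it holds because $\ev$ preserves colimits and closed inclusions.

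\emph{Proposition~\ref{FACTOR}(iii).} Let $c$ correspond to the $H$-set $a$ with $|a|=n$, and let $V\subseteq\R^\infty$ be a finite-dimensional faithful subrepresentation. In place of $\Fr(c)$ we use $X_{c,V}=(\bL(V,-)\times\Sigma_n)/H$, which corepresents $X\mapsto X(a)(V)^H$. By Lemma~\ref{BOX}(i), every map from a sphere to $\nu D(c)$ factors up to homotopy through some $D(a)(V)^H$.

It remains to see that the tautological point exhibits $\nu X_{c,V}$ as represented by $c$. Consider the maps
\[ \ev X_{c,V}\longrightarrow(\bL(V,\R^\infty)\times\Sigma_n)/H\longleftarrow(\cL\times\Sigma_n)/H=\Fr(c), \]
which match the tautological points. The first is an equivalence on graph fixed points, since the structure maps of $X_{c,V}$ are closed inclusions. So is the second, since restriction $\cL\to\bL(V,\R^\infty)$ is an $(H'\times H)$-homotopy equivalence for every universal $H'$ (\cite[App.~A]{Sch20}, cf.\ \cite[Prop.~1.1.26]{Sch18}).

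As in Theorem~\ref{FIXED}, $\nu$ is now a localization on cellular global operads. Proposition~\ref{FACTOR}(i) gives every global operad a functorial cellular replacement, which completes the proof.
\end{proof}

\section{Uniqueness of the nerve}\label{UNIQUE}

We return to an arbitrary orbit datum. We show that colors, corollas and covers can be recovered from the abstract $\infty$-category $\Op_{\infty,G}$, and then that they determine the rest. Put $\hat y=Ly$.

\subsection{Recovering corollas}

For a tree $t$, let $\Omega(t)$ be the free $G$-operad with colors $e(t)=\coprod_iA_i$ on the collection $\coprod_c\Fr(c)$, where $c$ runs over the vertices of $t$. This collection is $\Sigma$-free, and it is semifibrant by Lemma~\ref{COVER}. The pushout \eqref{FREEEQ} is $y(t)|_I$ for $I$ the spine of $\Delta^n$. By Proposition~\ref{FREE} and Lemma~\ref{SIMP}, $\nu\Omega(t)$ is the Segal reflection of $y(t)$. It is complete, since invertible operations have weight zero. Thus
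\[ \hat y(t)\simeq\nu\Omega(t), \]
and this is the colimit of the edges and vertices of $t$, both in $\Seg$ and in $\Op_{\infty,G}$. If $t$ has height at most one, then all weights are at most one, and $\hat y(t)=y(t)$.

Since $\OG$ need not be idempotent complete, we enlarge $\T$. Let $\T^\natural$ be the $\infty$-category of chains of covers in $\SG$ ending in a retract of an orbit, with morphisms defined as before. By Lemma~\ref{COVER} it contains $\T$ as a full subcategory. Every chain is a retract of its pullback to an orbit. So $\PSh(\T^\natural)\simeq\PSh(\T)$, and the Segal and completeness conditions agree. In this section corollas may lie in $\T^\natural$.

\begin{proposition}\label{COROLLA}
An equivalence $\Phi\colon\Op_{\infty,G}\to\Op_{\infty,G'}$ preserves the objects $y(t)$ for $t\in\T^\natural$ of height zero, and also those for $t$ of height one.
\end{proposition}
\begin{proof}
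Call a map \emph{extremal} if it factors through no proper subobject of its target. Call it \emph{onto} if it is surjective on $\pi_0$ at all trees of height at most one.

We first show that a map is onto if and only if all its base changes are extremal. Maps which are onto are stable under base change, and they are extremal by the Segal condition. For the converse it suffices to show that an extremal map $Z\to y(t)$, with $t\in\T$ of height at most one, hits the identity of $t$. Otherwise it factors through the proper subpresheaf of maps $s\to t$ which have no section. A map $s\to t$ with a section is a degeneracy followed by a map from an edge or a vertex of $s$. So membership in this subpresheaf is detected on edges and vertices. It is therefore Segal, and it is complete, being a subobject of a complete presheaf. This contradicts extremality.

Hence $\Phi$ preserves the non-initial objects which are indecomposable under coproducts and projective for maps which are onto. Coproducts in $\Op_{\infty,G}$ are formed in presheaves, because trees are connected. Every object receives a map from a sum of $y(t)$ of height at most one which is onto. So the objects in question are exactly the retracts of these $y(t)$.

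An idempotent of a corolla lies over a constant map or over the identity of $[1]$. In the first case it factors through an orbit, and its image has height zero. In the second case it is given by a cartesian square in $\SG$, and its image is a corolla of $\T^\natural$. Thus $\Phi$ preserves the class of all $y(t)$ with $t\in\T^\natural$ of height at most one.

Among these, the objects of height zero are the ones projective for \emph{all} extremal maps. Indeed, an extremal map is surjective on colors, as it factors through the full suboperad on the colors it hits. On the other hand, let $c=(A\to R)\in\T$ and $t=(A\to R=R)$. The map $y(c)\amalg y(R=R)\to\hat y(t)$ is extremal, and its image has weight at most one. The inner face $y(c)\to\hat y(t)$ has weight two. So it does not lift, and neither does its restriction to any corolla which is a retract of $c$.
\end{proof}

Since $\iota$ is fully faithful and preserves colimits, $\Phi$ restricts to an equivalence $\phi\colon\SG\to\mathcal S_{G'}$. Passing to right adjoints gives $\col\Phi\simeq\phi\col$.

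\begin{lemma}\label{ROOTS}
The equivalence $\Phi$ preserves the root inclusions $y(R)\to y(A\to R)$.
\end{lemma}
\begin{proof}
We have $\col y(A\to R)=A\amalg R$. So $\Phi$ preserves nullary corollas, which are those with connected colors. Say that a color $y(V)\to X$ \emph{has a constant} if it extends to $y(\varnothing\to V)$. This notion is preserved by $\Phi$.

Consider the following property of a component $V$ of $A\amalg R$: whenever a map $y(A\to R)\to X$ sends all other components to colors with constants, it does the same to $V$. The root has this property, by composition. A component $V\subseteq A$ does not. To see this, take the operad of sets with trivial action and colors $0,1$, which has one operation for each signature with output $1$ and only the identity with output $0$. Its nerve is complete. Send $V$ to $0$ and all other components to $1$.
\end{proof}

\subsection{Recovering covers}

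The colors of a corolla record $A$ and $R$, but not the map between them. To recover this map, call $X\in\Op_{\infty,G}$ \emph{root-local} if it is local for all root inclusions. Let $\lambda$ be the reflection onto such objects.

\begin{proposition}\label{LAMBDA}
Restriction along $\rho\colon\T\to\OG$ is an equivalence $\rho^*$ from $\SG$ to the root-local objects, with inverse $\col$. Consequently $\lambda\simeq\rho^*\rho_!$, and the map $\col\hat y(t)\to\col\lambda\hat y(t)$ is the projection $e(t)\to\rho t$.
\end{proposition}
\begin{proof}
Each $\rho^*K$ is complete and root-local, and $\col\rho^*K=K$. We must show that $X\simeq\rho^*\col X$, naturally in root-local $X$.

Enlarge $\Omega(t)$ to a free operad $\Omega(t)^+$ as follows. Add a nullary generator at each orbit of $A_0$. Add a new copy of $\rho t$ to the colors, and a unary generator from the old root to the new one. The result is a bundle of operads of sets over $\rho t$. In each fiber there is at most one operation with a given signature, every color has a constant, and every color has a unary operation to the new root. So for $s\to t$, the map $\Omega(s)\to\Omega(t)$ extends uniquely to a map $\Omega(s)^+\to\Omega(t)^+$ given by $\rho s\to\rho t$ on new roots. We obtain a continuous functor and natural maps
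\[ \Omega(t)\longrightarrow\Omega(t)^+\longleftarrow\Omega(\rho t), \]
the second being the inclusion of the new root.

By Proposition~\ref{FREE}, the nerve of the second map is a composite of pushouts of root inclusions. The nerve of the first is a composite of such pushouts and one pushout of the leaf inclusion $y(R)\to y(R=R)$, where $R=\rho t$. The leaf and root inclusions of $y(R=R)$ have a common retraction, so $X$ is local for both. Hence
\[ X(t)\simeq\Map(\nu\Omega(t)^+,X)\simeq X(\rho t), \]
naturally in $t$ and $X$. The last claim follows because $\rho_!$ inverts $y(t)\to\hat y(t)$, and $\rho_!y(t)=\rho t$.
\end{proof}

\subsection{Proof of Theorem \ref{THMIII}}

\begin{proof}[Proof of Theorem~\ref{THMIII}]
By Lemma~\ref{ROOTS}, an equivalence $\Phi$ commutes with $\lambda$. Suppose $\Phi y(A\to R)\simeq y(A'\to R')$. By Proposition~\ref{LAMBDA}, $\phi$ carries $A\amalg R\to R$ to $A'\amalg R'\to R'$, respecting the root summands. So $\phi$ preserves covers of retracts of orbits, and hence all covers. The same applies to its inverse.

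Conversely, retracts of orbits are the objects of $\SG$ whose corepresented functors preserve colimits. So $\T^\natural$, with its Segal and completeness conditions, depends only on $\SG$ and its covers. By Theorem~\ref{BLR}, every $\phi$ which preserves and reflects covers comes from some $\Phi$.

It remains to show that the fiber of $\Aut(\Op_{\infty,G})\to\Aut(\SG)$ over the identity is contractible. Since $\Op_{\infty,G}$ is a reflective localization of $\PSh(\T)$, restriction along $\hat y$ is fully faithful on colimit-preserving functors. For $X\in\Op_{\infty,G}$, define a Segal presheaf
\[ \nabla X=\rho^*(\col\lambda X)\times_{\cosk(\col\lambda X)}\cosk(\col X). \]
It depends only on the arrow $\col X\to\col\lambda X$. There is a natural map $X\to\nabla X$, which is an equivalence on colors.

By Proposition~\ref{LAMBDA} and Lemma~\ref{COVER}, $\nabla\hat y(t)$ is $\nu$ of the operad with exactly one operation for each signature contained in a fiber of $e(t)\to\rho t$. That operad contains $\Omega(t)$ as an open and closed suboperad. So $\hat y\to\nabla\hat y$ is a monomorphism.

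\emph{The fiber is connected.} Let $\Phi$ come with an equivalence $\phi\simeq\mathrm{id}$. Then $\col\Phi\simeq\col$ and $\Phi\lambda\simeq\lambda\Phi$, so $\nabla\Phi\simeq\nabla$. We obtain natural maps
\[ X\longrightarrow\nabla X\longleftarrow\Phi X. \]
We claim that $\hat y(t)$ and $\Phi\hat y(t)$ are equivalent over $\nabla\hat y(t)$ for every $t$. In height zero this is the given equivalence. For a corolla $c=(A\to R)$ we have $\Phi y(c)\simeq y(c')$. The identification $\nabla y(c')\simeq\nabla y(c)$ comes from an equivalence of arrows $(A'\amalg R'\to R')\simeq(A\amalg R\to R)$ respecting root summands. It is therefore induced by an equivalence $c'\simeq c$, which proves the claim for $c$.

These equivalences lie over $\nabla$ and identify subobjects, so they are unique, and hence natural in the edges and vertices of a general tree $t$. The colimit of the edges and vertices in $\Seg$ is already complete. Thus both $\hat y(t)$ and $\Phi\hat y(t)$ are this colimit, compatibly with their maps to the Segal presheaf $\nabla\hat y(t)$. This proves the claim.

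So $\hat y$ and $\Phi\hat y$ are the same subfunctor of $\nabla\hat y$. This gives $\Phi\simeq\mathrm{id}$, and on colors it is the equivalence we started with.

\emph{The fiber has contractible loop space.} Let $\mathcal Z=\Nat(\mathrm{id}_{\OG},\mathrm{id}_{\OG})$. It suffices to show that restriction $\Nat(\hat y,\hat y)\to\mathcal Z$ is an inclusion of components. Regard $e$ and $\rho$ as functors $\T\to\SG$. By adjunction, $\Nat(\hat y,\hat y)$ is a union of components of
\[ \Nat(\hat y,\nabla\hat y)\simeq\Nat(\rho,\rho)\times_{\Nat(e,\rho)}\Nat(e,e). \]
The functor $e=\col y$ is the left Kan extension of its restriction to $\T_0$. So restriction identifies both $\Nat(e,e)$ and $\Nat(e,\rho)$ with $\mathcal Z$. Since $\rho^*$ is fully faithful, the map
\[ \mathcal Z\longrightarrow\Nat(\rho,\rho)\simeq\Nat(\rho_!,\rho_!)\simeq\Nat(\rho^*,\rho^*) \]
is an equivalence, and restriction to $\T_0$ is its inverse. Hence restriction identifies the fiber product with $\mathcal Z$, as required.
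\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORIV}]
By Theorem~\ref{THMI}, the localizations $N'$ are the composites $\Phi N^\otimes$ with $\Phi$ an automorphism. An equivalence $\col N'\simeq\col N^\otimes$ amounts to $\col\Phi\simeq\col$, or by adjunction to $\Phi\iota\simeq\iota$. So the space in question is the contractible fiber above.

In the three special cases $\OG$ is idempotent complete, so equivalences of the $\SG$ are the same as equivalences of the $\OG$. For discrete groups this holds because maps of orbits are surjective, and for compact Lie groups because endomorphisms of orbits are invertible. In the last case it follows from the description of $\OG$ below.

For (i), the free orbit is the only orbit which maps to all others. The restricted Yoneda embedding identifies $\OG$ with the transitive $G$-sets in $\PSh(BG)$. So equivalences $\OG\simeq\mathsf O_{G'}$ correspond to equivalences $BG\simeq BG'$, and these preserve the maps with finite fibers.

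For (ii), a map $G/H'\to G/H$ is a cover exactly when it is $0$-truncated in $\OG$. One direction is Lemma~\ref{COVER}. For the other, the fiber $H/H'$ is a closed manifold with contractible components, so it is finite. Hence every equivalence preserves covers.

For (iii), $\OG$ is the full subcategory of spaces on the $BH$ with $H$ finite \cite{Sch20,Kor18}. Its inclusion into spaces is corepresented by its terminal object. Every automorphism therefore commutes with the inclusion, and the inclusion has a contractible space of endomorphisms by the Yoneda lemma. So $\Aut(\OG)$ is contractible.
\end{proof}

\end{document}
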